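\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbx}{\hfill\rule{.46em}{.46em}}
\newcommand{\inter}[1]{{\rm int}\,#1}
\newcommand{\conv}{{\rm conv}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Shadow systems, polar volumes and Pr\'ekopa's theorem
\footnotetext{2020 Mathematics Subject Classification 52A40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Meyer and Reisner that
$t\mapsto |K_t^*|^{-1}$ is convex, where $K_t$ is a shadow system of convex
bodies, not necessarily symmetric, and $K_t^*$ is the polar of $K_t$ about its
Santal\'o point. The proof rests on one application of Pr\'ekopa's theorem and
on a system of two linear equations.
\end{abstract}

\section{Introduction and notations}

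Let $K\subset\R^d$ be a {\em convex body}, that is, a compact convex set which
has interior points. We write $|K|$ for its volume and
$h_K(\xi)=\max_{x\in K}\langle x,\xi\rangle$ for its support function. Its
{\em polar body\/} about $z\in\inter{K}$ is
\[K^{*z}=\{\xi\in\R^d\,;\,h_K(\xi)-\langle z,\xi\rangle\leq 1\}\,.\]
The volume $|K^{*z}|$ is least at exactly one $z$, the {\em Santal\'o point\/}
of $K$ \cite{Sant}, and $K^*$ stands for the polar body about that point.

Given a unit vector $\theta$, a bounded set $M\subset\R^d$ and a bounded
function $\alpha:M\to\R$, the closed convex hulls
\[K_t=\overline{\conv}\{x+t\alpha(x)\theta\,;\,x\in M\}\,,\qquad t\in[a,b]\,,\]
form a {\em shadow system\/} along $\theta$. The system is
{\em non-degenerate\/} when each $K_t$ is a convex body. This notion goes back
to Rogers and Shephard \cite{R-S,Sh}.

The convexity of $t\mapsto|K_t^*|^{-1}$ was established by Campi and Gronchi
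\cite{C-G} for origin symmetric bodies, and by Meyer and Reisner
\cite[Theorem 1]{M-R} in general. It is a basic tool in the study of the
volume product: see the survey \cite{FMZ} and the recent work \cite{CLXX} on
Mahler's conjecture in $\R^3$.

The only proof of the general case that we know of is the one in \cite{M-R}.
There each polar body is cut in two by $\theta^\perp$, and a harmonic mean
inequality is proved for the volume of each half. This takes an inclusion
between slices, the Brunn-Minkowski inequality, and an inequality of Busemann
and Ball \cite{Bus,Ball} obtained by transportation of measure. (One can quote
instead the Borell-Brascamp-Lieb inequality with a negative exponent, as is
done in the symmetric case in \cite{C-G,CFPP}.) The two inequalities can be
added once the polar bodies at both ends are cut in the same ratio. Centers
of polarity which achieve this are found by a continuity argument, based on
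the behavior of the half-volumes near the boundary.

In Section~2 we prove the theorem with no inequality for half-volumes, no
transportation and no such continuity argument. The idea is as follows. The
volume of a polar body of $K_t$ is the integral of a log-concave function over
a hyperplane that turns with $t$. Its second derivative is that of an integral
over {\em parallel\/} hyperplanes, with a quadratic weight. The latter integral
is a sum of two log-concave functions, and by solving two linear equations we
make both of them maximal at the same point.

The only non-elementary result that we use is the functional form of Brunn's
concavity principle.

\medskip\noindent
{\bf Pr\'ekopa's theorem} \cite{Pr}. {\em If $G:\R^d\times\R\to[0,\infty[$ is
log-concave and $\int_{\R^d}G(\xi,s)\,d\xi$ is finite for all $s$, then this
integral is a log-concave function of $s$.}
\medskip

Two of the ideas involved come from earlier work. Separating the two sides of
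$\theta^\perp$, and moving the center of polarity along $\theta$ in order to
reconcile them, is due to Meyer and Reisner; our linear system takes the place
of their Lemma~5. Proofs of Busemann-type theorems by second derivatives are
found in Berck \cite{Be}, in Cordero-Erausquin and Klartag \cite{C-K} and,
closest to ours, in Langharst \cite{L}. He proves Ball's theorem by applying
Pr\'ekopa's theorem to $(u,v)\mapsto\int_0^\infty r^{p+1}f(r+u,v)\,dr$, and
the function $Q_+$ below is of this kind, with $p=1$. What we add is the
simultaneous treatment of the two sides, which gives the non-symmetric theorem
directly. The separate result of \cite{M-R} on the case of equality
(Proposition~7 there) is not discussed here.

Throughout, integrals with no domain indicated are over $\xi\in\R^d$, and
\[y=\langle\xi,\theta\rangle\,.\]
For $u\in\R$ we put $u_\pm=\max(\pm u,0)$. A subscript $s$ denotes a partial
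derivative. We recall the standard formula
\begin{equation}
\label{eq-A}
\int e^{\langle z,\xi\rangle-h_K(\xi)}\,d\xi=
\begin{cases}
d!\,|K^{*z}| & \mbox{if } z\in\inter{K},\\
\infty & \mbox{otherwise.}
\end{cases}
\end{equation}
Indeed, in the first case the integral equals
$\int_0^\infty e^{-r}|rK^{*z}|\,dr$. In the second case
$h_K(v)\leq\langle z,v\rangle$ for some $v\neq0$, so the integrand has a
positive lower bound on a half-cylinder with axis $\R_+v$.

\section{The convexity theorem}

\begin{theo}[Meyer, Reisner]
\label{th-A}
For every non-degenerate shadow system $K_t$, $t\in[a,b]$, in $\R^d$, the
function $t\mapsto|K_t^*|^{-1}$ is convex on $[a,b]$.
\end{theo}

We begin with a local version of the theorem, in which $\beta$ is the speed of
the center of polarity.

\begin{lem}
\label{lem-A}
Let $\psi:\R^d\times\R\to\R$ be a smooth convex function with bounded first
and second derivatives, such that $\psi(\xi,0)\geq\delta|\xi|-c$ for some
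$\delta,c>0$. Then there is $\beta\in\R$ for which
\[Z(t)=\int e^{\beta ty-\psi(\xi,ty)}\,d\xi\]
is finite and of class $C^2$ near $0$, and $(1/Z)''(0)\geq0$.
\end{lem}

\noindent
{\bf Proof. }For $\beta,\gamma\in\R$, to be chosen below, let
\[F(\xi,s)=e^{\beta s-\psi(\xi,s)}\quad\mbox{and}\quad
Q_\pm(s)=\int(y-\gamma s)_\pm^2\,F(\xi,s)\,d\xi\,.\]
By the hypotheses, $F$, $|F_s|$ and $|F_{ss}|$ are at most
$c'e^{c'|s|-\delta|\xi|}$ for some constant $c'$. Hence $Q_\pm$ are finite,
$Z$ is $C^2$ for $|t|<\delta/c'$, and the differentiations under the integral
sign made below are legitimate.

Both integrands are log-concave in $(\xi,s)$. By Pr\'ekopa's theorem, the
positive functions $Q_+$ and $Q_-$ are log-concave. With $\psi$ and $\psi_s$
evaluated at $(\xi,0)$, we have
\begin{align*}
Q_+'(0)&=\beta\int y_+^2e^{-\psi}-2\gamma\int y_+e^{-\psi}
-\int y_+^2\psi_se^{-\psi}\,,\\
Q_-'(0)&=\beta\int y_-^2e^{-\psi}+2\gamma\int y_-e^{-\psi}
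-\int y_-^2\psi_se^{-\psi}\,.
\end{align*}
So $Q_+'(0)=Q_-'(0)=0$ is a linear system in $(\beta,\gamma)$, whose
determinant is a sum of two positive terms. Let $(\beta,\gamma)$ be its
solution. Being log-concave, $Q_+$ and $Q_-$ are then both maximal at $s=0$,
and so is their sum
\[Q(s)=\int(y-\gamma s)^2F(\xi,s)\,d\xi\,.\]
Since $Z(t)=\int F(\xi,ty)\,d\xi$, we get at $s=t=0$
\[0\geq Q''=\int\left(y^2F_{ss}-4\gamma yF_s+2\gamma^2F\right)
=Z''-4\gamma Z'+2\gamma^2Z\,,\]
and therefore
\[Z^3\,(1/Z)''=2(Z')^2-ZZ''\geq2(Z'-\gamma Z)^2\geq0\,.\]
This proves the lemma. \bbx

\vskip 3mm\noindent
{\bf Proof of Theorem~\ref{th-A}. }We have $h_{K_t}(\xi)=H(\xi,ty)$, where
\[H(\xi,s)=\sup_{x\in M}\big(\langle x,\xi\rangle+\alpha(x)s\big)\]
is convex and Lipschitz on $\R^d\times\R$. Fix $\eps>0$. Convolving $H$ with a
smooth probability density supported in a small ball, we obtain a smooth
convex function $H^\eps$, with bounded first and second derivatives, such that
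$|H^\eps-H|\leq\eps$ everywhere. For $t\in[a,b]$ and $z\in\R^d$ let
\[N(t,z)=d!\left(\int e^{\langle z,\xi\rangle-H^\eps(\xi,ty)}\,d\xi\right)^{-1}
\quad\mbox{and}\quad\phi(t)=\sup_{z\in\R^d}N(t,z)\,,\]
where $1/\infty=0$. By Fatou's lemma $N$ is upper semicontinuous. By
(\ref{eq-A}), $N(t,z)>0$ exactly when $z\in\inter{K_t}$, and
\[e^{-\eps}|K_t^*|^{-1}\leq\phi(t)\leq e^{\eps}|K_t^*|^{-1}\,.\]
As $\eps$ is arbitrary, it suffices to show that $\phi$ is convex.

Suppose that it is not. Then, on some $[t_1,t_2]\subset[a,b]$, $\phi$ exceeds
at some point the affine function $\ell$ that agrees with it at $t_1$ and
$t_2$. For small $\eta>0$ it also exceeds at that point the function
\[q(t)=\ell(t)+\eta(t-t_1)(t_2-t)\,,\]
which is positive on $[t_1,t_2]$. On $[t_1,t_2]\times\R^d$, the upper
semicontinuous function $N(t,z)-q(t)$ takes a positive value and is negative
outside a bounded set. So it attains a positive maximum, at $(t_0,z_0)$ say.
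We have $t_1<t_0<t_2$, because $q=\phi$ at the endpoints, and
$z_0\in\inter{K_{t_0}}$, because $N(t_0,z_0)>0$. Thus the function
\[\psi(\xi,s)=H^\eps(\xi,t_0y+s)-\langle z_0,\xi\rangle\]
satisfies $\psi(\xi,0)\geq h_{K_{t_0}-z_0}(\xi)-\eps\geq\delta|\xi|-\eps$ for
some $\delta>0$, and Lemma~\ref{lem-A} applies to it. With $\beta$ and $Z$
given by the lemma, the function
\[t\mapsto N(t_0+t,\,z_0+t\beta\theta)-q(t_0+t)=\frac{d!}{Z(t)}-q(t_0+t)\]
has a local maximum at $t=0$, while its second derivative there is at least
$2\eta>0$. This contradiction proves the theorem. \bbx

\vskip 3mm\noindent
{\bf Remark. }In quoting Pr\'ekopa's theorem we assume no more than the
Brunn-Minkowski inequality for convex sets, which \cite{M-R} also quotes. We
recall the well known reason. Write $G=e^{-w}$ with $w$ convex. Up to a
constant factor, $\int(1-w(\xi,s)/k)_+^k\,d\xi$ is the volume of the section at
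level $s$ of the convex set
\[\{(\xi,s,u)\in\R^d\times\R\times\R^k\,;\,|u|\leq1-w(\xi,s)/k\}\,,\]
so it is log-concave in $s$. As $k\to\infty$ it tends to $\int G(\xi,s)\,d\xi$,
by dominated convergence.

\end{document}
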